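\documentclass[11pt,leqno]{amsart}
\usepackage[top=2.4cm,bottom=1.9cm,left=2.5cm,right=2cm]{geometry}
\usepackage{amssymb,esint}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{conj}[theorem]{Conjecture}
\newtheorem{assu}[theorem]{Assumption}
\allowdisplaybreaks

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\ee}{\varepsilon}
\newcommand{\um}{u_{\max}}
\newcommand{\hg}{\hat\gamma}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\be}{\begin{equation}}
\newcommand{\eq}{\end{equation}}

\begin{document}

\title[Platooning in nonlocal traffic models]{Local limit of nonlocal traffic models:\\ spontaneous platooning and non-convergence for smooth kernels}
\author{Claude}
\date{Autonomous unpublished manuscript}
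\maketitle

{\rightskip .85cm \leftskip .85cm \parindent 0pt
\begin{footnotesize}
{\sc Abstract.} As the look-ahead distance $\ee$ tends to zero, nonlocal traffic models are known to converge to the local one when the anisotropic kernel is monotone. Such a kernel jumps at the origin, and we show that the jump cannot be smoothed out. Every monotone kernel is an $L^1$ limit of smooth anisotropic kernels for which, given a generic $C^1$ datum bounded away from vacuum, the solutions have no limit in the sense of distributions, even before shocks form. We identify a continuum of cluster points: the cars gather in platoons, and each platoon size produces the entropy solution of a different conservation law. We also prove that for \emph{every} anisotropic kernel of Gevrey class a perturbation of the datum smaller than any power of $\ee$ prevents convergence to a weak solution of the local equation.

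\medskip
{\sc Keywords:} traffic model, nonlocal conservation law, anisotropic kernel, local limit, platoon, synchronization.

\medskip
{\sc MSC (2020):} 35L65, 35B25, 76A30.

\end{footnotesize}}

\section{Introduction}
This paper is about the nonlocal traffic model
\be\label{e:nl}
\partial_t u_\ee+\partial_x\big[u_\ee V(u_\ee\ast\eta_\ee)\big]=0,\qquad u_\ee(0,\cdot)=u_0,\qquad \eta_\ee(x)=\ee^{-1}\eta(x/\ee).
\eq
The unknown is the density of cars, the speed law $V$ is decreasing, and the kernel $\eta$ is a probability density. The kernel is \emph{anisotropic}, that is, supported in $]-\infty,0]$, so that drivers react to the traffic ahead. The formal limit of \eqref{e:nl} as $\ee\to0^+$ is the Lighthill--Whitham--Richards law
\be\label{e:cl}
\partial_t u+\partial_x\big[uV(u)\big]=0,\qquad u(0,\cdot)=u_0 .
\eq
Amorim, R.~Colombo and Teixeira \cite{ACT}, who worked with smooth kernels, asked whether $u_\ee$ converges to the entropy solution of \eqref{e:cl}. The counter-examples of M.~Colombo, Crippa and Spinolo \cite{CCS} use either an even kernel or an increasing $V$, and so they leave the traffic case open. In that case a sequence of positive results has been obtained.
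\begin{itemize}
\item M.~Colombo, Crippa, Marconi and Spinolo \cite{CCMS} proved convergence for concave $V$, for kernels with $\eta\le D\eta'$ on $]-\infty,0[$, and for $BV$ data that are one-sided Lipschitz and bounded away from $0$. They also showed that the total variation can blow up near vacuum.
\item Exponential kernels are treated in \cite{BS,CCDKP} and convex kernels in \cite{CCMS2}. Compensated compactness is used in \cite{CDH} to dispense with total variation bounds.
\item Keimer and Pflug \cite{KP26} recently proved weak-$\ast$ convergence for all bounded nonnegative data and all monotone kernels of bounded variation.
\end{itemize}
In all these works $\eta$ is \emph{monotone}, meaning nondecreasing on $]-\infty,0]$. A monotone anisotropic kernel has a jump at the origin, so none of the results applies to a smooth kernel. Since a model should not be sensitive to the weight given to the first few centimeters of road, it is natural to hope that anisotropy alone is enough. We prove that it is not, and we determine what happens instead.

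\begin{assu}\label{a:V}
The function $V\in C^3(\R)$ is bounded together with its derivatives, and $V'<0$, $V''\le0$ on an interval $[0,\um]$.
\end{assu}
An example is any bounded extension of the Greenshields law $V(u)=1-u$, $u\in[0,1]$, with bounded derivatives.
\begin{assu}\label{a:eta}
The kernel $\eta\in C^\infty(\R)$ is nonnegative, is supported in $[-1,0]$ and has unit integral.
\end{assu}
We consider data in the set
\[
\mathcal X:=\big\{u_0\in C^1(\R):\ 0<u_0<\um,\ \ u_0'=0\text{ outside }]-1,1[\,\big\},
\]
endowed with the $C^1$ norm. It is an open subset of a separable Banach space. A property is \emph{generic} if it holds on a countable intersection of open dense sets. Our main result is the following.

\begin{theorem}\label{t:main}
Let $V$ satisfy Assumption~\ref{a:V}, let $\eta_0$ be a monotone kernel supported in $[-1,0]$ and let $\delta>0$. There is a kernel $\eta$ satisfying Assumption~\ref{a:eta} and $\|\eta-\eta_0\|_{L^1}<\delta$ with the following property. For generic $u_0\in\mathcal X$ and every $T>0$, the solutions $u_\ee$ of \eqref{e:nl} have a continuum of distinct cluster points in $\mathcal D'(]0,T[\times\R)$ as $\ee\to0^+$. In particular, they do not converge.
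\end{theorem}

We make three comments. First, the datum does not depend on $\ee$. It has bounded variation, is Lipschitz continuous and stays away from vacuum, so it meets every condition imposed on the data in \cite{CCMS}. Second, for small $T$ the solution of \eqref{e:cl} is classical, and hence the failure is unrelated to shocks. This is in contrast with the case of even kernels, for which Zumbrun \cite{Z} proved convergence to sufficiently smooth solutions. Third, the kernel is explicit: it is a mollification, at a small scale $\theta$, of a monotone kernel, see \eqref{e:kernel}.

The second result identifies the cluster points, globally in time, on a ring road. For $M>0$ we define the speed law
\be\label{e:VM}
V_M(u):=V\Big(M\sum_{k\ge1}\eta\big(-kM/u\big)\Big),\qquad u>0,
\eq
and we denote by $u^M[u_0]$ the entropy solution of
\be\label{e:clM}
\partial_tu+\partial_x\big[uV_M(u)\big]=0,\qquad u(0,\cdot)=u_0.
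\eq
The number $V_M(u)$ is the speed of a row of equally spaced point masses of size $\ee M$ and mean density $u$.

\begin{theorem}\label{t:cluster}
The kernel in Theorem~\ref{t:main} can be chosen so that the following holds for some $\theta>0$. Every $\bar\rho\in\,]0,\um[$ belongs to an open interval $I$ such that, for a generic $1$-periodic $u_0\in C^1(\R;I)$ and every $M\in\theta I$, the function $u^M[u_0]$ is a cluster point of $u_\ee$ in $\mathcal D'(]0,\infty[\times\R)$. These cluster points are pairwise distinct.
\end{theorem}

Thus one nonlocal model, with one initial datum, has a continuum of local conservation laws as its limits. Our last result concerns all the usual smooth kernels. Here we allow a negligible dependence of the datum on $\ee$.

\begin{theorem}\label{t:all}
Let Assumptions~\ref{a:V} and~\ref{a:eta} hold, and suppose that
\be\label{e:gevrey}
\log\|\eta^{(n)}\|_{L^1}=o(n^2)\qquad\text{as }n\to\infty,
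\eq
which is the case for every kernel of Gevrey class. Let $\rho\in\,]0,\um[$, and let $u_0:\R\to[0,\um]$ be measurable, vanish near $-\infty$ and equal $\rho$ on $[0,\infty[$. There are a speed $c\ne V(\rho)$ and functions $\phi_\ee\in C^\infty(\R)$, with $\|\phi_\ee\|_{C^k}=O(\ee^k)$ for every $k$, such that the solutions of \eqref{e:nl} with data $u_0+\phi_\ee$ satisfy
\be\label{e:mass}
\lim_{\ee\to0^+}\int_{-\infty}^Ru_\ee(t,x)\,dx=\int_{-\infty}^Ru_0\,dx-\rho\,c\,t\qquad\text{for }t\ge0,\ R>\max\{0,ct\}.
\eq
No cluster point of $u_\ee$ is a weak solution of \eqref{e:cl}. If $u_0=\rho\mathbf 1_{[0,\infty[}$, then $u_\ee\to\rho\mathbf 1_{\{x>ct\}}$ in distributions, and this shock violates the Rankine--Hugoniot condition. One can choose $c>V(\rho)$ as well as $c<V(\rho)$.
\end{theorem}

The mechanism behind the three theorems is the following. For a smooth anisotropic kernel, constant states are linearly unstable at some wavelengths of order $\ee$. The role of monotonicity in linear stability is known \cite{HD}, and oscillations for a non-monotone kernel were observed numerically in \cite{BG}. Instability does not by itself rule out weak convergence, so we have to follow it to its end. We show that at suitable wavelengths \eqref{e:nl} is close to the Sakaguchi--Kuramoto model of coupled oscillators \cite{SK}. The cars in each wavelength then synchronize into one platoon, and the platoons obey a follow-the-leader system whose speed law is \eqref{e:VM}.

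We borrow several tools. The explicit synchronizing orbit comes from \cite{WS,OA,MMS}. The passage from linear to nonlinear instability follows Guo--Strauss \cite{GS} and Grenier \cite{G}. The limit of the follow-the-leader system is computed by the monotonicity argument of Barles and Souganidis \cite{BaS}. That atomic solutions of nonlocal traffic models are particle systems is also classical, see for instance \cite{GR}.

Our results leave one gap. Theorem~\ref{t:main} treats fixed data but particular kernels, whereas Theorem~\ref{t:all} treats general kernels but perturbed data. We expect the following statement, which we do not prove.
\begin{conj}
Under Assumptions~\ref{a:V} and~\ref{a:eta}, for generic $u_0\in\mathcal X$ the solutions of \eqref{e:nl} do not converge in distributions.
\end{conj}

In \S\ref{s:wp} we recall the well-posedness of \eqref{e:nl}, and in \S\ref{s:per} we study the formation of platoons in periodic solutions. Theorems~\ref{t:main} and~\ref{t:cluster} are proved in \S\ref{s:main}, and Theorem~\ref{t:all} in \S\ref{s:all}.

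\section{Well-posedness and Lagrangian formulation}\label{s:wp}
The next statement is standard, see \cite{CLM,KP17}. We include the short argument because our data are not integrable.

\begin{proposition}\label{p:wp}
Let Assumptions~\ref{a:V} and~\ref{a:eta} hold, and let $\ee>0$ and $0\le u_0\in L^\infty(\R)$. Then \eqref{e:nl} has a unique distributional solution $S^\ee u_0$ that is bounded on bounded time intervals. It is the push-forward of $u_0$ by the flow $Y$ of the field $V(u_\ee\ast\eta_\ee)$. Moreover:
\begin{itemize}
\item[i)] the map $S^\ee$ is continuous from $L^\infty(\R)$ to distributions;
\item[ii)] if two data agree on $[y_0,\infty[$, then the two flows agree on $[y_0,\infty[$, and the two solutions agree to the right of $Y(t,y_0)$.
\end{itemize}
\end{proposition}
\begin{proof}
Consider the equation
\[
\partial_tY(t,y)=V\Big(\int_\R\eta_\ee\big(Y(t,y)-Y(t,y')\big)u_0(y')\,dy'\Big),\qquad Y(0,y)=y.
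\]
Its right hand side is bounded and locally Lipschitz in $(Y-\mathrm{id},u_0)\in C_b\times L^\infty$. So there is a unique global solution, which depends continuously on $u_0$. It is the flow of a field that is Lipschitz in $x$, and the push-forward of $u_0$ solves \eqref{e:nl}. Conversely, a bounded solution has a Lipschitz field, so it is the push-forward of $u_0$ by a flow satisfying this equation. Finally $Y(t,\cdot)$ is increasing and $\eta$ is anisotropic, so only the values $y'>y$ contribute to the integral. This gives ii).
\end{proof}

Cars move with speed at most $\|V\|_\infty$. Hence the mass of $u_\ee$ on compact sets is bounded uniformly in $\ee$, and the family is precompact in distributions. On nonnegative measures on an open set $\Omega$, convergence in distributions is induced by a metric, which we call $\mathbf d_\Omega$.

We mostly work with $u(t,x):=u_\ee(\ee t,\ee x)$, which solves \eqref{e:nl} with $\ee=1$. We call these the \emph{microscopic variables}, and we set
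\[
\gamma(y):=\eta(-y),\qquad\hg(\xi):=\int_0^1\gamma(y)e^{i\xi y}\,dy,\qquad w:=u\ast\eta .
\]
If $u$ is bounded away from $0$, we label the cars by mass. The position $X(t,m)$ of car $m$ then satisfies $\partial_mX=1/u$ and
\be\label{e:lag}
\partial_tX(t,m)=V\Big(\int_0^\infty\gamma\big(X(t,m+s)-X(t,m)\big)\,ds\Big),\qquad w(t,x)=\int_\R\gamma\big(X(t,m)-x\big)\,dm.
\eq
Along trajectories we have
\be\label{e:logu}
\frac d{dt}\log u=-\partial_x\big[V(w)\big].
\eq
We write $\|\cdot\|$ for the supremum norm and $q(h):=h\sum_{k\ge1}\gamma(kh)$, so that $V_M(u)=V(u\,q(M/u))$.

\section{Formation of platoons in periodic solutions}\label{s:per}
\subsection{Reduction to a phase model}
Fix a density $\rho\in\,]0,\um]$ and a wavelength $h>0$. Set $\xi:=2\pi/h$ and $M:=\rho h$, and assume that $\hg(\xi)\ne0$. The Poisson summation formula gives
\be\label{e:Gamma}
h\sum_{k\in\Z}\gamma(y+kh)=1-2|\hg(\xi)|\,\Gamma(\xi y),\qquad\Gamma(y):=-\frac1{|\hg(\xi)|}\Re\sum_{k\ge1}\hg(k\xi)e^{-iky}.
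\eq
Let $X$ satisfy $X(t,m+M)=X(t,m)+h$, and define $\Theta$ by
\be\label{e:scale}
\Theta(\nu t,2\pi m/M):=\xi\big(X(t,m)-V(\rho)t\big),\qquad\nu:=2\xi\rho\,|\hg(\xi)|\,|V'(\rho)|.
\eq
Then $\Theta(t,m)-m$ is $2\pi$-periodic in $m$, the density $1/\partial_m\Theta$ equals $u/\rho$, and \eqref{e:lag} becomes
\be\label{e:phase}
\partial_t\Theta(t,m)=G\Big(\fint_0^{2\pi}\Gamma\big(\Theta(t,m')-\Theta(t,m)\big)\,dm'\Big),\qquad G(s):=\frac\xi\nu\Big[V\big(\rho-2\rho|\hg(\xi)|s\big)-V(\rho)\Big].
\eq
The function $\Gamma$ has mean zero, and
\be\label{e:G}
G(0)=0,\qquad G'(0)=1,\qquad\|G''\|\le2\rho\,|\hg(\xi)|\,\|V''\|/|V'(\rho)|.
\eq
The case $G(s)=s$, $\Gamma=\sin(\cdot+\alpha)$ is the Sakaguchi--Kuramoto model.

\subsection{An absorption lemma}
We call an $h$-periodic function $b_*\in C^1(\R)$ \emph{absorbing} if it has exactly two zeros $0$ and $x_*$ in $[0,h[$, and $b_*'(0)<0<b_*'(x_*)$. This property is stable under $C^1$-small perturbations that vanish at $0$.

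\begin{lemma}\label{l:abs}
Let $b_*$ be absorbing. There are $\sigma_0,c>0$ and a compact interval $J\subset\,]0,h-\sigma_0[$ centered at $x_*$ with the following property. Let $X_-<X_+$ be two trajectories of a field $b(t,x)$ such that, on some time interval,
\[
|X_+-X_--h|\le\sigma_0,\qquad\big\|b(t,X_-+\cdot)-b(t,X_-)-b_*\big\|_{C^1([0,2h])}\le\sigma_0 .
\]
Let $x(t)$ be a trajectory between them. Then, on that time interval:
\begin{itemize}
\item[i)] if $x\in X_-+J$ at some time, the same is true at all earlier times, and $\partial_xb\ge c$ on $X_-+J$;
\item[ii)] if $x$ is to the left of $X_-+J$ at some time, then from that time on $e^{ct}(x-X_-)$ is nonincreasing. If it is to the right, then from that time on $e^{ct}(X_+-x)$ is nonincreasing.
\end{itemize}
\end{lemma}
\begin{proof}
Choose $J$ and $c$ so that $b_*'\ge2c$ on $J$. After decreasing $c$, we also have $b_*(x)\le-2cx$ for $x\ge0$ to the left of $J$. Likewise, for $d$ close to $h$, we have $b_*(d)-b_*(x)\le-2c(d-x)$ for $x\le d$ to the right of $J$. If $\sigma_0$ is small, the function $b(t,X_-+\cdot)-b(t,X_-)$ satisfies these three inequalities with $c$ in place of $2c$. It is also negative at the left endpoint of $J$ and positive at the right one. Both claims follow, with $d=X_+-X_-$.
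\end{proof}

\subsection{Synchronization}
\begin{proposition}\label{p:sync}
Let $|\alpha|<\pi/2$. There are $\kappa,C,T_0>0$ and $a_0\in\mathbb C$, depending only on $\alpha$, with the following property. Assume that
\be\label{e:sync}
\|\Gamma-\sin(\cdot+\alpha)\|_{C^2}<\kappa,\qquad\|G''\|<\kappa .
\eq
Then the function $x\mapsto G(\Gamma(-x))-G(\Gamma(0))$ is absorbing, and $\lambda:=\fint_0^{2\pi}\Gamma'(y)e^{iy}dy$ has positive real part. For $T\ge T_0$, the solution of \eqref{e:phase} with
\[
\Theta(-T,m)=m+\Re\big(a_0e^{-\lambda T}e^{im}\big)
\]
has the following two properties.
\begin{itemize}
\item[i)] $|\Theta(t,m)-m|\le Ce^{t\Re\lambda}$ for $-T\le t\le0$.
\item[ii)] For every $\sigma>0$ there is $t_\sigma$, depending only on $\alpha$ and $\sigma$, such that for $t\ge t_\sigma$ the density is at most $\sigma$ at all points whose distance from $\Theta(t,0)+2\pi\Z$ is at least $\sigma$.
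\end{itemize}
\end{proposition}
\begin{proof}
We set $\lambda_0:=e^{-i\alpha}/2$, $g_0:=\Re\lambda_0$ and $g:=\Re\lambda$. We take $\kappa\le g_0/8$, so that $|g-g_0|\le g_0/8$.

{\sc Step 1:} the explicit orbit. We recall the solution of the Sakaguchi--Kuramoto model from \cite{WS,OA,MMS}. Let
\[
e^{i\Theta^0(t,m)}=\frac{Z+e^{i(m+\psi)}}{1+\bar Ze^{i(m+\psi)}},\qquad\dot Z=\frac Z2\big(e^{i\alpha}-e^{-i\alpha}|Z|^2\big),\qquad\dot\psi=|Z|^2\sin\alpha,
\]
with $0<|Z|<1$ and $\psi(-\infty)=0$. Then $\fint e^{i\Theta^0}dm=Z$, and direct differentiation gives $\partial_t\Theta^0=\Im(Ze^{i\alpha}e^{-i\Theta^0})$, which is the model in question. The modulus $r=|Z|$ solves $\dot r=g_0r(1-r^2)$. The derivative of $\arg Z-\psi$ is $\frac12(1-r^2)\sin\alpha$, which is integrable at $+\infty$. After multiplying $Z$ by a constant of modulus one, we can thus assume that $Ze^{-i\psi}\to1$ as $t\to+\infty$. It follows that
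\be\label{e:plus}
\Theta^0(t,m)-\Theta^0(t,0)\to0\quad\text{as }t\to+\infty,\text{ locally uniformly in }m\in\,]-\pi,\pi[.
\eq
Moreover, $z^0:=\Theta^0-m=\psi+2\arg(1+Ze^{-i(m+\psi)})$ satisfies
\be\label{e:minus}
z^0(t,m)=\Re\big(a_0e^{\lambda_0t}e^{im}\big)+O(e^{2g_0t})\qquad\text{for }t\le0
\eq
with some $a_0\ne0$. A time translation makes $|a_0|$ as small as we wish.

{\sc Step 2:} the linear stage. The function $z:=\Theta-m$ solves $\partial_tz=\mathcal Lz+O(\|z\|^2)$, where
\[
\mathcal Lz(m)=\fint\Gamma'(m'-m)z(m')\,dm',\qquad\mathcal Le^{im}=\lambda e^{im}.
\]
The corresponding operator $\mathcal L_0$ for $\Gamma=\sin(\cdot+\alpha)$ has rank two and nonzero eigenvalues $\lambda_0,\bar\lambda_0$. It commutes with $\mathcal L$, and $\|\mathcal L-\mathcal L_0\|\le\kappa$. Therefore $\|e^{t\mathcal L_0}\|\le Ce^{g_0t}$ and $\|e^{t\mathcal L}\|\le Ce^{(g_0+\kappa)t}$ for $t\ge0$. We have $2g-(g_0+\kappa)\ge g_0/2$. So, if $|a_0|$ is small, the Duhamel formula and a continuity argument give
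\be\label{e:duh}
\big\|z(t)-\Re\big(a_0e^{\lambda t}e^{im}\big)\big\|\le C|a_0|^2e^{2gt}\le|a_0|e^{gt}\qquad\text{for }-T\le t\le0.
\eq
This proves i).

{\sc Step 3:} comparison with $\Theta^0$. Let $\Delta:=z-z^0$ and $-T\le t_0<0$. By \eqref{e:minus} and \eqref{e:duh},
\[
\|\Delta(t_0)\|\le Ce^{7g_0t_0/4}+C(t_0)\kappa .
\]
Furthermore,
\[
\|\partial_t\Delta-\mathcal L_0\Delta\|\le C\big(\|z\|+\|z^0\|\big)\|\Delta\|+C\kappa,
\]
and the integral of $\|z\|+\|z^0\|$ over $[-T,0]$ is bounded independently of $T$. Gronwall's lemma, applied to $e^{-g_0t}\|\Delta\|$, yields $\|\Delta(0)\|\le Ce^{3g_0t_0/4}+C(t_0)\kappa$. We choose first $t_0$ and then $\kappa$. In this way, for any given $t_1\ge0$, we can make $\|\Delta(t_1)\|$ as small as we wish for all $T\ge T_0:=-t_0$.

{\sc Step 4:} absorption. The function $b_*(x):=\sin(\alpha-x)-\sin\alpha$ is absorbing, with $x_*=\pi+2\alpha$. Hence so is $G(\Gamma(-x))-G(\Gamma(0))$, for small $\kappa$. The cars move along the field $b(t,x)=G(\fint\Gamma(\Theta(t,m)-x)\,dm)$. If
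\be\label{e:core}
|\Theta(t,m)-\Theta(t,0)|\le s\qquad\text{for }|m|\le\pi-s,
\eq
then $b(t,\Theta(t,0)+\cdot)-b(t,\Theta(t,0))$ is within $C(s+\kappa)$ of $b_*$ in $C^1$. We fix $s$ and $\kappa$ so small that $C(s+\kappa)\le\sigma_0/2$ and $J\subset\,]2s,2\pi-2s[$, where $\sigma_0$ and $J$ are given by Lemma~\ref{l:abs}. By \eqref{e:plus} and Step 3, after decreasing $\kappa$, condition \eqref{e:core} holds at a time $t_1$ that depends only on $\alpha$. We apply Lemma~\ref{l:abs} with $X_-=\Theta(\cdot,0)$ and $X_+=X_-+2\pi$. By its part ii) and by continuity, \eqref{e:core} and the hypotheses of the lemma persist for all $t\ge t_1$.

We have $\|\partial_xb\|\le C\min\{1,\|z\|\}$. By \eqref{e:logu} and i), the density at time $t_1$ is therefore bounded independently of $T$. Now choose $\tau$ with $2\pi e^{-c\tau}<\sigma$. Consider a car between $X_-$ and $X_+$ whose distance from both is at least $\sigma$ at a time $t\ge t_1+\tau$. By Lemma~\ref{l:abs}, it was in $X_-+J$ during the whole interval $[t_1,t-\tau]$. By \eqref{e:logu}, the density at this car is at most $Ce^{-c(t-\tau-t_1)}e^{C\tau}$. This proves ii).
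\end{proof}

We say that $(\rho,h)$ is \emph{synchronizing} with angle $\alpha$ if \eqref{e:sync} holds. This is an open condition on $(\rho,h)$. In the microscopic variables, the eigenvalue $\lambda$ becomes
\be\label{e:lambda}
\nu\lambda=\rho\,|V'(\rho)|\,i\xi\hg(\xi).
\eq

\section{Proof of Theorems~\ref{t:main} and~\ref{t:cluster}}\label{s:main}
We construct the kernel in \S\ref{ss:kernel} and show in \S\ref{ss:stab} that a row of platoons is stable. In \S\ref{ss:approx} we prove that a $C^1$-small perturbation of the datum creates such a row, and we compute the limit. We conclude in \S\ref{ss:baire} by a category argument.

\subsection{Construction of the kernel}\label{ss:kernel}
After an arbitrarily small modification in $L^1$, we can assume that $\gamma_0(y):=\eta_0(-y)$ is smooth and nonincreasing on $[0,\infty[$, is supported in $[0,1[$ and satisfies $\gamma_0'(0)<0$. We fix a probability density $\omega\in C_c^\infty(]0,1[)$ which is close in $C^1([0,1])$ to $1-\cos(2\pi y)$. This is possible because the latter vanishes at $0$ and $1$ together with its derivative. We set
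\be\label{e:kernel}
\gamma(y):=\int_0^1\omega(s)\,\gamma_0(y-\theta s)\,ds,
\eq
where $\gamma_0=0$ on $]-\infty,0[$. For small $\theta$, the kernel $\eta(x)=\gamma(-x)$ satisfies Assumption~\ref{a:eta} and is close to $\eta_0$ in $L^1$.

\begin{lemma}\label{l:kernel}
We can choose $\omega$ so that, for all small $\theta>0$ and all $\rho\in\,]0,\um]$:
\begin{itemize}
\item[i)] the pair $(\rho,\theta)$ is synchronizing with angle $0$;
\item[ii)] the function $\mathcal G(\xi):=\Re(i\xi\hg(\xi))$ satisfies $\sup_\R\mathcal G<2\,\mathcal G(2\pi/\theta)$;
\item[iii)] $\gamma'(\theta)<0$, $\gamma'\le0$ on $[\theta',\infty[$ for some $\theta'<\theta$, and $V'(\rho q(\theta))<0$;
\item[iv)] $\partial_\rho\partial_M\big[\rho V_M(\rho)\big]>0$ at $M=\theta\rho$.
\end{itemize}
\end{lemma}
\begin{proof}
Let $\mu:=-\gamma_0'\mathbf 1_{]0,\infty[}\ge0$, a function whose integral is $\gamma_0(0)$. We have
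\be\label{e:symbol}
i\xi\hg(\xi)=\hat\omega(\theta\xi)\big(\hat\mu(\xi)-\gamma_0(0)\big),\qquad\hat\mu(\xi)\to0\ \text{ as }|\xi|\to\infty .
\eq
Take $h=\theta$ in \eqref{e:Gamma} and let $\theta\to0$. By \eqref{e:symbol} and dominated convergence, $\Gamma'$ converges in $C^1([0,2\pi])$ to
\[
\frac{1-\omega(y/2\pi)}{2|\hat\omega(2\pi)|}.
\]
For $\omega=1-\cos(2\pi\,\cdot)$ we have $\hat\omega(2\pi)=-1/2$, and this function is $\cos y$. Also $\|G''\|\to0$ uniformly in $\rho$, by \eqref{e:G}. This proves i).

For ii), we use \eqref{e:symbol} separately for $|\xi|\le\theta^{-1/2}$ and $|\xi|\ge\theta^{-1/2}$. In the first range $\hat\omega(\theta\xi)=1+o(1)$ and $\Re\hat\mu\le\gamma_0(0)$. In the second, $\hat\mu=o(1)$. Hence
\[
\sup\mathcal G\le\gamma_0(0)\sup(-\Re\hat\omega)+o(1),\qquad\mathcal G(2\pi/\theta)=-\gamma_0(0)\Re\hat\omega(2\pi)+o(1).
\]
For $\omega=1-\cos(2\pi\,\cdot)$, as for every probability density, $\sup(-\Re\hat\omega)<1$, while $-2\Re\hat\omega(2\pi)=1$. The strict inequality between these two quantities persists for nearby $\omega$, and ii) follows.

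Choose $\theta'<\theta$ with $\operatorname{supp}\omega\subset\,]0,\theta'/\theta[$. For $y\ge\theta'$ we have $\gamma'(y)=-\int\omega(s)\mu(y-\theta s)\,ds$, which gives the first two claims in iii). On $[\theta',\infty[$ the kernel $\gamma$ agrees with the function $\tilde\gamma$ obtained from \eqref{e:kernel} by replacing $\gamma_0$ with a fixed extension in $C_c^\infty(\R)$. The derivatives of $\tilde\gamma$ are bounded uniformly in $\theta$. For $\varphi\in C_c^\infty(\R)$, the sum $\Sigma_h\varphi:=h\sum_{k\ge1}\varphi(kh)$ satisfies
\[
\Sigma_h\varphi=\int_0^\infty\varphi\,dy-\frac h2\varphi(0)+O(h^2),\qquad h\partial_h\Sigma_h\varphi=\Sigma_h\big((y\varphi)'\big).
\]
Near $h=\theta$ we have $q(h)=\Sigma_h\tilde\gamma$. Thus both $h\partial_hq$ and $(h\partial_h)^2q$ equal $-h\tilde\gamma(0)/2+O(h^2)$, and
\[
q(\theta)\to1,\qquad q'(\theta)\to-\gamma_0(0)/2,\qquad q''(\theta)=O(1)\qquad\text{as }\theta\to0 .
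\]
This completes the proof of iii). Finally, at $M=\theta\rho$,
\[
\partial_\rho\partial_M\big[\rho V_M(\rho)\big]=q'\big[V'(\rho q)+\rho V''(\rho q)(q-\theta q')\big]-\theta q''V'(\rho q).
\]
The right hand side converges uniformly to $-\frac12\gamma_0(0)\big(V'(\rho)+\rho V''(\rho)\big)$, which is positive on $[0,\um]$.
\end{proof}

From now on we fix this kernel, with $\theta<1$, and a density $\bar\rho\in\,]0,\um[$. We set $\bar M:=\theta\bar\rho$. Constants may depend on $V$, $\gamma$ and $\bar\rho$.

\subsection{Stability of a row of platoons}\label{ss:stab}
The velocity field generated by point masses $\bar M$ at the points of $\theta\Z$, relative to the speed of these masses, is
\[
b_*(x):=V\Big(\bar M\sum_{k\in\Z}\gamma(k\theta-x)\Big)-V(\bar w),\qquad\bar w:=\bar\rho\,q(\theta).
\]
Up to a change of scale it equals $G(\Gamma(-x))-G(\Gamma(0))$, so it is absorbing. Let $\sigma_0$, $c$, $J$ be as in Lemma~\ref{l:abs}. By Lemma~\ref{l:kernel} iii), we can decrease $\sigma_0\le\theta/10$ so that
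\be\label{e:mono}
\gamma'\le0\text{ on }[\theta-\sigma_0,\infty[,\qquad V'\Big(\sum_{k\ge1}M_k\gamma(y_k)\Big)<0\quad\text{if }|M_k-\bar M|\le\sigma_0,\ |y_k-k\theta|\le k\sigma_0 .
\eq
We will decrease $\sigma_0$ once more in the next proof.

\begin{proposition}\label{p:stab}
There are $\sigma_1,C>0$ with the following property. Let $|M-\bar M|\le\sigma_1$ and $0<\sigma\le\sigma_1$. Let $X$ be a solution of \eqref{e:lag} whose density is periodic, with a mass per period that is a multiple of $M$. Set $X_i(t):=X(t,iM)$ and $d_i:=X_{i+1}-X_i$. Assume that, at some time $t_0$ and for all $i$,
\begin{itemize}
\item[(a)] $|d_i-\theta|\le\sigma_1$;
\item[(b)] $u\le\sigma$ at all points whose distance from $\{X_j:j\in\Z\}$ is at least $\sigma$;
\item[(c)] the mass between $X_{i-1}+\theta/2$ and $X_i+\theta/2$ differs from $M$ by at most $\sigma$.
\end{itemize}
Then, for all $t\ge t_0$ and all $i$,
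\be\label{e:ftl}
|d_i-\theta|\le\sigma_0,\qquad\Big|\dot X_i-V\Big(M\sum_{k\ge1}\gamma(X_{i+k}-X_i)\Big)\Big|\le C\sigma .
\eq
\end{proposition}
\begin{proof}
We take $t_0=0$ and define the continuous function
\[
E(t):=\max_i\Big(|d_i-\theta|+\big\|V(w(t,X_i+\cdot))-V(w(t,X_i))-b_*\big\|_{C^1([0,2\theta])}\Big).
\]
By (a)--(c), $E(0)\le C\sigma_1$. Assume that $E\le\sigma_0$ on $[0,t^*]$. We prove that $E\le C\sigma_1$ and \eqref{e:ftl} hold on $[0,t^*]$, with $C$ independent of $t^*$ and $\sigma_1$. For small $\sigma_1$, the proposition then follows by continuity.

{\sc Step 1:} the stray cars are absorbed. Let $\ell_i$ be the label of the car located at $X_i+x_*$ at time $t^*$. By Lemma~\ref{l:abs} i), this car stays in $X_i+J$ on $[0,t^*]$. By (b) and (c), the masses $M_i:=\ell_i-\ell_{i-1}$ satisfy $|M_i-M|\le C\sigma$. We claim that
\be\label{e:decay}
\int_{\ell_{i-1}}^{\ell_i}|X(t,m)-X_i(t)|\,dm\le C\sigma e^{-ct/2}\qquad\text{for }t\in[0,t^*].
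\eq
Let $\mathcal J(t):=\bigcup_j(X_j(t)+J)$. Cars do not overtake. So, by Lemma~\ref{l:abs} ii), once a car with label in $]\ell_{i-1},\ell_i[$ is outside $\mathcal J$, its distance from $X_i$ decays at rate $c$. We distinguish three groups of cars.
\begin{itemize}
\item The cars outside $\mathcal J(0)$ contribute at most $C\sigma$ at time $0$, by (b), and hence at most $C\sigma e^{-ct}$ at time $t$.
\item The cars that start in $\mathcal J(0)$ and are outside $\mathcal J(t/2)$ have mass at most $C\sigma$. At time $t$ they are within $Ce^{-ct/2}$ of $X_i$.
\item The cars in $\mathcal J(t/2)$ have mass at most $C\sigma e^{-ct/2}$. Indeed, $u\le\sigma e^{-ct/2}$ on $\mathcal J(t/2)$, by (b), \eqref{e:logu} and Lemma~\ref{l:abs} i).
\end{itemize}
This proves \eqref{e:decay}. As a consequence,
\be\label{e:wclose}
\Big\|w(t,\cdot)-\sum_jM_j\gamma(X_j(t)-\cdot)\Big\|_{C^1}\le C\sigma e^{-ct/2}.
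\eq

{\sc Step 2:} a maximum principle. Set $w_i:=\sum_{j>i}M_j\gamma(X_j-X_i)$. By \eqref{e:wclose} we have $\dot X_i=V(w_i)+O(\sigma e^{-ct/2})$, which gives \eqref{e:ftl}. It also gives
\[
\dot w_i=\sum_{j>i}M_j\gamma'(X_j-X_i)\big(V(w_j)-V(w_i)\big)+O(\sigma e^{-ct/2}).
\]
By \eqref{e:mono}, the sum is nonpositive if $w_i=\max_jw_j$, and nonnegative if $w_i=\min_jw_j$. The error is integrable in time, and $|w_i(0)-\bar w|\le C\sigma_1$. Hence $|w_i-\bar w|\le C\sigma_1$ on $[0,t^*]$.

{\sc Step 3:} control of the gaps. Let $\|d-\theta\|:=\max_i|d_i-\theta|$. By Taylor's formula,
\[
w_i-\bar w=\bar M\sum_{k\ge1}\gamma'(k\theta)\sum_{j=0}^{k-1}(d_{i+j}-\theta)+O\big(\sigma_1+\|d-\theta\|^2\big).
\]
The linear term is a discrete convolution, whose symbol is the polynomial
\[
P(\zeta)=\bar M\sum_{k\ge1}\gamma'(k\theta)\big(1+\zeta+\dots+\zeta^{k-1}\big).
\]
By Lemma~\ref{l:kernel} iii), we have $P(1)<0$, and $\Re[(1-\zeta)P(\zeta)]<0$ when $|\zeta|=1$ and $\zeta\ne1$. So $P$ has no zeros on the unit circle, and the convolution has a bounded inverse on $\ell^\infty(\Z)$. It follows that $\|d-\theta\|\le C\sigma_1+C\sigma_0\|d-\theta\|$. If $\sigma_0$ is small, we get $\|d-\theta\|\le C\sigma_1$. Together with \eqref{e:wclose}, this gives $E\le C\sigma_1$.
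\end{proof}

\subsection{Platoons on a non-constant background}\label{ss:approx}
We first fix the interval $I$. Set $S:=10\bar\rho$. For a continuous function $A$ on $\R$ we define
\[
F(A)(m):=V\Big(\int_0^S\gamma\big(A(m+s)-A(m)\big)\,ds\Big),\qquad[A]_m:=\sup_{|s|\le S}|A(m+s)-A(m)|,
\]
and $[A]:=\sup_m[A]_m$. Equation \eqref{e:lag} reads $\partial_tX=F(X)$ at all points where $X(m+S)-X(m)\ge1$. At the point $m$, we have
\begin{align}
|F(A+y)-F(A)|&\le C[y]_m,\label{e:F1}\\
|F(A+y)-F(A)-F(A'+y)+F(A')|&\le C[A-A']_m[y]_m,\label{e:F2}\\
|F(A+y)-F(A)-DF(A')y|&\le C\big([A-A']_m+[y]_m\big)[y]_m.\label{e:F3}
\end{align}
Let $L_\rho(m):=m/\rho$. The linearization at the constant state $\bar\rho$ is the convolution operator
\[
DF(L_{\bar\rho})y(m)=\bar\rho\,V'(\bar\rho)\int\gamma'(x)\,y(m+\bar\rho x)\,dx .
\]
The real part of its symbol takes the values $\bar\rho|V'(\bar\rho)|\mathcal G(\xi)$, $\xi\in\R$. By Lemma~\ref{l:kernel} ii) we can fix $\bar g$ with
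\[
\bar\rho|V'(\bar\rho)|\sup\mathcal G<\bar g<2\bar\rho|V'(\bar\rho)|\,\mathcal G(2\pi/\theta).
\]
The spectral radius formula in the convolution algebra $\mathbb C\delta_0+L^1(\R)$ shows that $\|e^{tDF(L_{\bar\rho})}\|\le Ce^{g't}$ on $L^\infty$, for some $g'<\bar g$. Together with \eqref{e:F3} and Gronwall's lemma, this yields a constant $\nu_0>0$ with the following property. If $\partial_ty=F(A+y)-F(A)+R$ and $[A-L_{\bar\rho}]+[y]\le\nu_0$ on $[0,t]$, then
\be\label{e:lin}
\|y(t)\|\le Ce^{\bar gt}\Big(\|y(0)\|+\int_0^te^{-\bar gs}\|R(s)\|\,ds\Big).
\eq
By \eqref{e:F1}, the smallness condition can be dropped on a final time interval of bounded length, at the price of a larger $C$.

For $\rho$ close to $\bar\rho$ and $M$ close to $\bar M$, let $\Lambda(\rho)$ be the eigenvalue \eqref{e:lambda} with $\xi=2\pi\rho/M$. It is a $C^2$ function of $\rho$. We choose an open interval $I\ni\bar\rho$, with closure in $]0,\um[$, so small that for all $\rho\in I$ and $M\in\theta I$:
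\begin{itemize}
\item $(\rho,M/\rho)$ is synchronizing with angle $0$, and $\partial_\rho\partial_M[\rho V_M(\rho)]>0$;
\item $|M-\bar M|\le\sigma_1$, $|M/\rho-\theta|\le\sigma_1/2$, $|\rho-\bar\rho|\le\bar\rho/10$ and $[L_\rho-L_{\bar\rho}]\le\nu_0/4$;
\item $\Re\Lambda(\rho)\ge g$, for a constant $g$ with $\bar g/2<g<\bar g$.
\end{itemize}

\begin{proposition}\label{p:approx}
Let $u_0$ be smooth and $1$-periodic with values in $I$. Let $M\in\theta I$ and $\ee_n:=(nM)^{-1}\int_0^1u_0\,dx$. There are $1$-periodic functions $v_n\to u_0$ in $C^1(\R)$ such that
\[
S^{\ee_n}v_n\to u^M[u_0]\qquad\text{in }\mathcal D'(]0,\infty[\times\R).
\]
For large $n$, the Lagrangian map of $S^{\ee_n}v_n$ in the microscopic variables satisfies
\be\label{e:spread}
X(t,m+S)-X(t,m)\ge3\qquad\text{for all }t\ge0,\ m\in\R.
\eq
\end{proposition}
\begin{proof}
We write $\ee=\ee_n$, and here constants may also depend on $u_0$. We fix $K$ with $1/g<K<2/\bar g$ and set $T:=K\log(1/\ee)$. Then
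\be\label{e:T}
e^{-gT}=o(\ee),\qquad\ee^2e^{\bar gT}=\ee^\beta\quad\text{with }\beta:=2-K\bar g\in\,]0,1[.
\eq
In Steps 1--3 we work on the time interval $[0,T+\tau]$. The number $\tau\ge0$ is arbitrary but fixed, and constants may depend on it.

{\sc Step 1:} the periodic solutions. For $\rho\in I$ let $X^\rho=L_\rho+V(\rho)t+\zeta^\rho$ be the solution of \eqref{e:lag} with
\[
\zeta^\rho(0,m)=\frac M{2\pi\rho}\Re\big(a_0e^{-\Lambda(\rho)T}e^{2\pi im/M}\big).
\]
Up to the scaling \eqref{e:scale} and a translation, this is the solution of Proposition~\ref{p:sync}, with the time $0$ of that proposition corresponding to $t=T$. Hence
\be\label{e:zeta}
\partial_t\zeta^\rho=F(L_\rho+\zeta^\rho)-F(L_\rho),\qquad\|\zeta^\rho(t)\|\le Ce^{g(t-T)}\le C\ee e^{\bar gt}.
\eq
In particular $[\zeta^\rho]\le\nu_0/8$ on $[0,T-t_2]$, for a constant $t_2$. We apply \eqref{e:lin} to $y=\zeta^\rho-\zeta^{\rho'}$, with $A=L_\rho+\zeta^{\rho'}$. By \eqref{e:F2} and \eqref{e:zeta}, the remainder satisfies $\|R(t)\|\le C|\rho-\rho'|\ee e^{\bar gt}$. Also $\|y(0)\|\le C|\rho-\rho'|\ee T$. Therefore
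\be\label{e:zetalip}
\|\zeta^\rho(t)-\zeta^{\rho'}(t)\|\le C|\rho-\rho'|\,\ee\,Te^{\bar gt}.
\eq

{\sc Step 2:} the datum and an approximate solution. Let $\mathsf X_0$ be the inverse of $x\mapsto\int_0^xu_0$. Set
\[
B_0(m):=\ee^{-1}\mathsf X_0(\ee m),\qquad\rho_m:=1/B_0'(m)\in I,\qquad B_1:=F(B_0),\qquad B_2:=DF(B_0)B_1 .
\]
The $k$-th derivative of $B_0$ is $O(\ee^{k-1})$. Hence $B_1'=O(\ee)$, $B_1''=O(\ee^2)$ and $B_2'=O(\ee^2)$. By \eqref{e:F3}, the function $B:=B_0+tB_1+t^2B_2/2$ satisfies
\be\label{e:B}
\|\partial_tB-F(B)\|\le C\ee^2T^2,\qquad[B-L_{\rho_m}]_m\le C\ee T.
\eq
We define
\[
A(t,m):=B(t,m)+\zeta^{\rho_m}(t,m),
\]
and we let $X$ be the solution of \eqref{e:lag} with $X(0)=A(0)$. The function $m\mapsto\zeta^{\rho_m}(0,m)$ has period $nM$, and it is $O(e^{-gT})=o(\ee)$ in $C^2$. Therefore $\ee X(0,\cdot/\ee)-\mathsf X_0\to0$ in $C^2$. So $X$ is the Lagrangian map of $S^\ee v_n$, for a $1$-periodic datum $v_n$ that converges to $u_0$ in $C^1$.

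Let us estimate $\partial_tA-F(A)$ at a point $m$. By \eqref{e:zetalip},
\be\label{e:freeze}
[A-B-\zeta^{\rho_m}]_m\le C\ee^2Te^{\bar gt},
\eq
where $\rho_m$ is frozen. By \eqref{e:F1}, we can thus replace $F(A)$ with $F(B+\zeta^{\rho_m})$, up to an error of the same size. By \eqref{e:F2}, \eqref{e:zeta} and \eqref{e:B},
\[
\big|F(B+\zeta^{\rho_m})-F(B)-\partial_t\zeta^{\rho_m}\big|(m)\le C\ee^2Te^{\bar gt}.
\]
Altogether, $\|\partial_tA-F(A)\|\le C\ee^2T^2e^{\bar gt}$.

{\sc Step 3:} platoons form. We apply \eqref{e:lin} to $y=X-A$. By \eqref{e:T} and a continuity argument, $\|X-A\|\le CT^3\ee^\beta$ on $[0,T+\tau]$. Combining this with \eqref{e:B} and \eqref{e:freeze}, we get
\be\label{e:close}
[X(t)-X^{\rho_m}(t)]_m\le CT^3\ee^\beta\qquad\text{for all }m\in\R,\ t\le T+\tau .
\eq
Each $X^\rho$ is increasing and satisfies $X^\rho(m+M)=X^\rho(m)+M/\rho$. So \eqref{e:close} gives \eqref{e:spread} on $[0,T+\tau]$, which justifies the use of $F$ in the continuity argument. By \eqref{e:logu},
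\[
\partial_t\log\partial_mX(t,m)=-V'\big(w(t,X(t,m))\big)\int_0^S\gamma'\big(X(t,m+s)-X(t,m)\big)\,ds .
\]
The right hand side is Lipschitz with respect to the seminorm $[\,\cdot\,]_m$, and $T^4\ee^\beta\to0$. Therefore
\be\label{e:dens}
\partial_mX(T+\tau,m)\big/\big(\partial_mX^{\rho}\big)(T+\tau,m)\big|_{\rho=\rho_m}\to1\qquad\text{uniformly in }m.
\eq

Now fix $\sigma\in\,]0,\sigma_1]$. By Proposition~\ref{p:sync} ii), we can choose $\tau$ so that, at time $T+\tau$, every $X^\rho$ with $\rho\in I$ satisfies condition (b) of Proposition~\ref{p:stab} with $\sigma/2$ in place of $\sigma$. By \eqref{e:close} and \eqref{e:dens}, the solution $X$ satisfies (a) and (b) at that time, for large $n$. To check (c), let $\rho=\rho_{iM}$ and let $\ell$ be the label with $X^\rho(\ell)=X^\rho(iM)+\theta/2$. By periodicity and \eqref{e:close}, the points $X(\ell)$ and $X(\ell-M)$ are within $o(1)$ of $X_i+\theta/2$ and $X_{i-1}+\theta/2$. Near these points $u\le\sigma$, so (c) holds for large $n$.

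We conclude that, for every $\sigma$ and all large $n$, \eqref{e:ftl} holds for $t\ge T+\tau$. In particular \eqref{e:spread} holds for all times. Note that $\ee(T+\tau)\to0$, and that $v_n$ does not depend on $\sigma$.

{\sc Step 4:} the limit equation. Set $\mathsf X^\ee(t,\mathsf m):=\ee X(t/\ee,\mathsf m/\ee)$. Speeds are bounded, and the gaps satisfy \eqref{e:ftl}. Hence a subsequence converges locally uniformly to a Lipschitz function $\mathsf X$, with
\[
\mathsf X(0)=\mathsf X_0,\qquad|M\partial_{\mathsf m}\mathsf X-\theta|\le\sigma_0 .
\]
We claim that $\mathsf X$ is a viscosity solution of
\be\label{e:hjlag}
\partial_t\mathsf X=U(\partial_{\mathsf m}\mathsf X),\qquad U(p):=V\Big(M\sum_{k\ge1}\gamma(kMp)\Big).
\eq
Let $\varphi$ be a $C^1$ function such that $\mathsf X-\varphi$ has a strict local maximum at a point with $t>0$. Let $\varphi_t$ and $\varphi_{\mathsf m}$ be its derivatives there, so that $|M\varphi_{\mathsf m}-\theta|\le\sigma_0$. The restriction of $\mathsf X^\ee-\varphi$ to $]0,\infty[\times\ee M\Z$ has a local maximum at a nearby point $(t_\ee,\ee iM)$. At the microscopic time $t_\ee/\ee$ we have
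\[
\dot X_i=\varphi_t+o(1),\qquad X_{i+k}-X_i\le kM\varphi_{\mathsf m}+o(1)\quad\text{for }1\le k\le2/\theta,
\]
and larger values of $k$ do not contribute to the sums in \eqref{e:ftl} and \eqref{e:hjlag}. By \eqref{e:mono}, the speed in \eqref{e:ftl} is a nondecreasing function of each difference $X_{i+k}-X_i$. Hence $\varphi_t\le U(\varphi_{\mathsf m})+C\sigma$, and $\sigma$ is arbitrary. The argument at a local minimum is the same, and the claim follows.

Let $N(t,\cdot)$ be the inverse of $\mathsf X(t,\cdot)$. A $C^1$ function that touches $N$ from above has a positive derivative in $x$, and its local inverse touches $\mathsf X$ from below. The same is true with above and below exchanged. Since $\rho U(1/\rho)=\rho V_M(\rho)$, it follows that $N$ is a Lipschitz viscosity solution of
\[
\partial_tN+\partial_xN\,V_M(\partial_xN)=0,\qquad N(0,x)=\int_0^xu_0 .
\]
We now use a classical result, see \cite{KR} and \cite[\S3]{KP26}. For a locally Lipschitz flux $f$ and $u_0\in L^\infty$, the equation $\partial_tN+f(\partial_xN)=0$ with datum $\int_0^xu_0$ has a unique Lipschitz viscosity solution, and $\partial_xN$ is the entropy solution of $\partial_tu+\partial_xf(u)=0$ with datum $u_0$. Thus $\partial_xN=u^M[u_0]$, and the whole sequence converges. Finally, $S^\ee v_n$ is the $x$-derivative of the inverse of $\mathsf X^\ee(t,\cdot)$, and these inverses converge locally uniformly to $N$.
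\end{proof}

\subsection{Conclusion}\label{ss:baire}
We begin with an observation. Let $u_0$ be continuous with values in $I$, and let $M\ne M'$ belong to $\theta I$. Suppose that $u^M[u_0]=u^{M'}[u_0]=:u$ on a box $]0,t_0[\,\times\,]-r,r[$. Subtracting the two equations shows that $u(V_M(u)-V_{M'}(u))$ is independent of $x$ in the box. By our choice of $I$, this expression is a strictly monotone function of $u\in I$. So $u$ is independent of $x$ in the box, and we obtain:
\be\label{e:distinct}
u^M[u_0]\ne u^{M'}[u_0]\ \text{ on }\ ]0,t_0[\,\times\,]-r,r[\quad\text{unless $u_0$ is constant on }]-r,r[.
\eq

\begin{proof}[Proof of Theorem~\ref{t:cluster}]
Let $\Omega:=\,]0,\infty[\times\R$. For $M\in\theta I$ and $k\in\N$, consider the set of $1$-periodic $u_0\in C^1(\R;I)$ such that
\[
\mathbf d_\Omega\big(S^\ee u_0,u^M[u_0]\big)<1/k\qquad\text{for some }\ee<1/k .
\]
This set is open, because $S^\ee$ and $u_0\mapsto u^M[u_0]$ are continuous. It is dense, because for smooth $u_0$ it contains the data $v_n$ of Proposition~\ref{p:approx} when $n$ is large. We intersect these sets over all $k$ and all rational $M$, and we remove the constant data. For $u_0$ in the intersection, $u^M[u_0]$ is a cluster point for every rational $M\in\theta I$. The same holds for every $M\in\theta I$, since the set of cluster points is closed and entropy solutions depend continuously on the flux. The cluster points are distinct by \eqref{e:distinct}.
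\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:main}]
Since $\mathcal X$ is separable, it suffices to prove that the conclusion is generic in a neighborhood of each $u_*\in\mathcal X$. Let $\bar\rho:=u_*(0)$ and let $I$ be the corresponding interval. Choose $\ell<1/4$ and an open neighborhood $\mathcal U$ of $u_*$ whose elements map $[-2\ell,2\ell]$ into $I$. Let $\chi\in C_c^\infty(]-2\ell,2\ell[;[0,1])$ be equal to $1$ on $[-\ell,\ell]$. For $u_0\in\mathcal U$, let $Pu_0$ be the $1$-periodic function that equals $\bar\rho+\chi(u_0-\bar\rho)$ on $[-1/2,1/2]$. It takes values in $I$.

{\sc Step 1:} localization. Let $u_0\in\mathcal U$ be smooth and let $M\in\theta I$. Let $v_n$ and $\ee=\ee_n$ be given by Proposition~\ref{p:approx} for the datum $Pu_0$, and set
\[
u_{0,n}:=u_0+\chi\,(v_n-Pu_0).
\]
Then $u_{0,n}\to u_0$ in $\mathcal X$, and $u_{0,n}=v_n$ on $[-\ell,\ell]$. Let $X$ and $\tilde X$ be the microscopic Lagrangian maps of $S^\ee v_n$ and $S^\ee u_{0,n}$. We choose the labels so that $X(0,m)=\tilde X(0,m)$ for $|m|\le L/\ee$, where $L:=\bar\rho\ell/2$. We claim that
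\be\label{e:speed}
|\partial_t(X-\tilde X)(t,m)|\le C\sup_{0\le s\le S}|X-\tilde X|(t,m+s),
\eq
with $C$ independent of $u_0$ and $M$. If the supremum is at most $1$, then by \eqref{e:spread} both speeds are given by $F$, and we use the Lipschitz continuity of $V$ and $\gamma$. Otherwise we use the boundedness of $V$.

Let $e_j(t)$ be the supremum of $|X-\tilde X|(t,m)$ over $-L/\ee\le m\le L/\ee-jS$. Then $e_0(t)\le Ct$, and \eqref{e:speed} gives $e_{j+1}(t)\le C\int_0^te_j$. Hence $e_j(t)\le(Ct)^{j+1}/(j+1)!$. We take $j=\lfloor L/(2S\ee)\rfloor$ and find that $X-\tilde X\to0$ uniformly for $|m|\le L/(2\ee)$ and $t\le t_0/\ee$, provided $t_0$ is small. Speeds are bounded, so for small $t_0$ and $r$ only these cars visit the macroscopic box $Q:=\,]0,t_0[\,\times\,]-r,r[$. We can take $r<\ell$, and $Q$ depends neither on $u_0\in\mathcal U$ nor on $M$. We have shown that
\[
S^{\ee_n}u_{0,n}\to u^M[Pu_0]\qquad\text{in }\mathcal D'(Q).
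\]

{\sc Step 2:} the category argument. For $M\in\theta I$ and $k\in\N$, the set of $u_0\in\mathcal U$ such that $\mathbf d_Q(S^\ee u_0,u^M[Pu_0])<1/k$ for some $\ee<1/k$ is open. By Step 1, it is dense in $\mathcal U$. The data that are not constant on $]-r,r[$ also form an open dense set. As in the previous proof, for generic $u_0\in\mathcal U$ all the functions $u^M[Pu_0]$, $M\in\theta I$, are cluster points of $S^\ee u_0$ in $\mathcal D'(Q)$. By compactness, each of them is the restriction of a cluster point on $]0,\infty[\times\R$. By \eqref{e:distinct}, they are pairwise distinct on $Q\cap\{t<T\}$ for every $T>0$.
\end{proof}

\section{Proof of Theorem~\ref{t:all}}\label{s:all}
For a general kernel we cannot prove that a row of platoons is stable. We avoid this issue by using exactly periodic solutions and Proposition~\ref{p:wp} ii). The difficulty is then to find a synchronizing wavelength. This is where we use that $\hg$ is bounded in the upper half-plane, which is a consequence of anisotropy.

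\begin{lemma}\label{l:fourier}
Let Assumption~\ref{a:eta} and \eqref{e:gevrey} hold, and let $\beta\in\R\setminus\pi\Z$. There is a sequence $\xi_n\to+\infty$ such that
\[
e^{-i\beta}\hg(\xi_n)>0,\qquad\sum_{k\ge2}k^2|\hg(k\xi_n)|=o\big(|\hg(\xi_n)|\big).
\]
\end{lemma}
\begin{proof}
Let $n$ be large and even. Let $K_n:=\max_\R|\xi^n\hg(\xi)|$, and let $\xi^*>0$ be a point where the maximum is attained. Since $\hg$ is entire and nonzero, $K_n^{1/n}\to\infty$. Since $|\hg|\le1$ on $\R$, we have $\xi^*\ge1$. Moreover $(\xi^*)^nK_n\le K_{2n}\le\|\gamma^{(2n)}\|_{L^1}$, and so \eqref{e:gevrey} gives
\be\label{e:xistar}
\log\xi^*=o(n).
\eq
The entire function $\Phi(\zeta):=\zeta^n\hg(\zeta)/K_n$ has exponential type at most $1$. It tends to $0$ at infinity in the closed upper half-plane, as does $\Phi'$, and it is real on the imaginary axis. On $\R$ we have $|\Phi|\le1$, hence $|\Phi'|\le1$ by Bernstein's inequality. By the maximum principle, $|\Phi'|\le1$ in the upper half-plane. Therefore, for large $n$,
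\be\label{e:twopts}
|\Phi(\xi^*+i/2)|\ge\frac12,\qquad|\Phi(1+i)|\le\frac{2^{n/2}}{K_n}\le s_n:=\Big(\frac23\Big)^n.
\eq

We claim that $\Phi(]0,\infty[)$ meets the ray $\mathcal R:=\{re^{i\beta}:r\ge s_n\}$. Assume that it does not. As $e^{i\beta}$ is not real, the image of the boundary of the first quadrant, including the point at infinity, is a closed curve disjoint from $\mathcal R$. Its winding number about the points of $\mathcal R$ is constant, hence zero. By the argument principle, $\Phi$ omits $\mathcal R$ in the quadrant. So $\Psi:=(s_n-e^{-i\beta}\Phi)^{1/2}$ maps the quadrant holomorphically into the right half-plane.

By the Schwarz--Pick lemma, $|\Psi(\xi^*+i/2)|\le e^d|\Psi(1+i)|$, where $d$ is the hyperbolic distance in the quadrant between the two points. Following the diagonal from $1+i$ to $\xi^*(1+i)$, and then the vertical segment down to $\xi^*+i/2$, we see that $d\le C(1+\log\xi^*)$. By \eqref{e:xistar} and \eqref{e:twopts} we obtain $\frac12-s_n\le2s_ne^{o(n)}$, which is false for large $n$. This proves the claim.

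We have found $\xi_n>0$ with $e^{-i\beta}\xi_n^n\hg(\xi_n)\ge(2/3)^nK_n$. In particular $\xi_n\ge\frac23K_n^{1/n}\to\infty$. Finally, for $k\ge2$,
\[
|\hg(k\xi_n)|\le\frac{K_n}{(k\xi_n)^n}\le\Big(\frac3{2k}\Big)^n|\hg(\xi_n)|,
\]
and $\sum_{k\ge2}k^2(3/(2k))^n\to0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:all}]
{\sc Step 1:} the wavelength. Fix $\alpha=\pm\pi/4$ and apply Lemma~\ref{l:fourier} with $\beta=-\pi/2-\alpha$. For $\xi=\xi_n$, the term $k=1$ in \eqref{e:Gamma} equals $\sin(y+\alpha)$, and the sum of the others tends to $0$ in $C^2$. Since $\hg(\xi_n)\to0$, \eqref{e:G} gives $\|G''\|\to0$. Hence $(\rho,h)$ is synchronizing for $h=2\pi/\xi_n$ and $n$ large. By \eqref{e:Gamma},
\[
q(h)=1-2|\hg(\xi_n)|\big(\sin\alpha+o(1)\big).
\]
We fix a large $n$ and set $c:=V(\rho q(h))$. Since $V'(\rho)<0$, the difference $c-V(\rho)$ is nonzero and has the sign of $\alpha$.

{\sc Step 2:} the periodic solution. Take $T=\ee^{-1/2}$ in Proposition~\ref{p:sync}. Undoing the scaling \eqref{e:scale} and shifting time, we get a solution $u^{\rm per}_\ee$ of \eqref{e:nl} with period $\ee h$ and mean $\rho$. Every derivative of $u^{\rm per}_\ee(0,\cdot)-\rho$ is bounded by a power of $1/\ee$ times $e^{-\Re\lambda/\sqrt\ee}$.

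Fix $\sigma>0$. By Proposition~\ref{p:sync} ii), after a macroscopic time of order $\sqrt\ee$ the speed of the car with label $0$ differs from $c$ by at most $C\sigma$. Speeds are bounded, and every car stays within $\ee h$ of a translate of this one. So the trajectory $x_\ee(t)$ that starts at $x=\ee$ converges to $ct$, locally uniformly in $t$.

{\sc Step 3:} conclusion. Let $\chi:\R\to[0,1]$ be smooth, with $\chi=0$ on $]-\infty,0]$ and $\chi=1$ on $[1,\infty[$. Set
\[
\phi_\ee(x):=\chi(x/\ee)\big(u^{\rm per}_\ee(0,x)-\rho\big).
\]
Then $\|\phi_\ee\|_{C^k}=O(\ee^k)$ for every $k$, and $0\le u_0+\phi_\ee\le\um$ for small $\ee$. By Proposition~\ref{p:wp} ii), the solution $u_\ee$ with datum $u_0+\phi_\ee$ equals $u^{\rm per}_\ee$ to the right of $x_\ee(t)$. It therefore converges weakly to $\rho$ in $\{x>ct\}$. The mass to the left of $x_\ee(t)$ is constant in time and equals $\int_{-\infty}^0u_0\,dx+O(\ee)$. This proves \eqref{e:mass}, and also the statement about $u_0=\rho\mathbf 1_{[0,\infty[}$.

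On bounded time intervals, every cluster point vanishes near $x=-\infty$, because speeds are bounded, and equals $\rho$ near $x=+\infty$. For a weak solution of \eqref{e:cl} with these two properties, the mass to the left of a large $R$ decreases at the rate $\rho V(\rho)$. This is incompatible with \eqref{e:mass}, since $c\ne V(\rho)$.
\end{proof}

\end{document}
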